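\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title[Severi's theorem in higher degrees]{Severi's theorem in higher degrees: a uniform bound for the Hartshorne--Rao module}
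\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the self-intersection formula to show that $h^1(\sI_X(k))\le Ck^N$ for every smooth variety $X\subset\PP^N$ of dimension at least $N/2$, with $C$ depending on $N$ alone. For surfaces in $\PP^4$ the exponent is optimal. We also show that for each $k$ all but finitely many families of smooth threefolds in $\PP^5$ are $k$-normal. Smooth surfaces of degree $d$ in $\PP^4$ are shown to be $k$-normal if their sectional genus is at least $Ck^2d^{3/2}$. For smaller genus the question of $k$-normality remains open.
\end{abstract}

\maketitle

\section{Introduction}

To pass from the Hilbert polynomial of a smooth variety $X\subset\PP^N$ to its Hilbert function one has to control the cohomology of its ideal sheaf. The first unknown is the Hartshorne--Rao module $\bigoplus_kH^1(\sI_X(k))$. One calls $X$ {\sl $k$-normal} if this module vanishes in degree $k$.

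For smooth space curves already $h^1(\sI_X(1))$ is arbitrarily large. For smooth surfaces in $\PP^4$ it is zero by a theorem of Severi \cite{Se}, the Veronese surface excepted. Zak \cite{Za} extended this to the bound $h^0(\sO_X(1))\le\binom{n+2}{2}$ for all smooth $n$-folds in $\PP^{2n}$. Both results rest on the geometry of secant varieties and are confined to $k=1$. For surfaces in $\PP^4$ the higher degrees have been studied one Hilbert polynomial at a time. Thus v.\,Bothmer and Ranestad \cite{BR} restrict the Hilbert functions of rational surfaces of degree $11$ and sectional genus $11$ by bounding $h^1(\sI_S(4))$ and $h^1(\sI_S(5))$. To our knowledge no bound valid for all smooth surfaces in $\PP^4$ was known for any $k\ge2$.

Vanishing theorems for fixed $k\geq 2$ exist when the dimension is large compared to $k$ and to the codimension, as suggested by Hartshorne's conjecture \cite{Ha2}. In codimension two, Peternell, Le Potier and Schneider \cite{PLS} and Ein \cite{Ein} prove $2$-normality for $N\ge10$, and Ran proves $k$-normality for $N\ge3k^2+2k+2$; see \cite{Br} for this and for higher codimension. For threefolds in $\PP^5$, Peskine and Van de Ven conjectured that only the Palatini scroll fails to be $2$-normal (cf.\ \cite{DMS}).

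In this paper we treat all $k$ in the whole range $N\le2\dim X$. The new observation is that in this range every section of $\sO_X(k)$ is an algebraic function of bounded degree in the coordinates. We adjoin the section as an extra coordinate and choose equations of the resulting variety whose degrees have nearly the least possible product, as in the work of Chardin and Philippon \cite{CP} and Walsh \cite{Wa}. We then differentiate these equations and compare with the self-intersection formula, as Ellingsrud and Peskine \cite{EP} did for a single equation of a surface. It turns out that all but one of the equations already account for the degree of $X$. The remaining one must have small degree.

The paper is arranged as follows. Section \ref{sPrelim} attaches an extension of the normal bundle to each section of $\sO_X(k)$. Section \ref{sEquations} provides the equations just mentioned, and Section \ref{sAlgebraic} contains the algebraicity statement. In Section \ref{sCounting} we deduce our main result,
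\[
h^1(\sI_X(k))\le h^0(\sO_X(k))\le C(N)\,k^N\qquad\text{for } N\le 2\dim X \text{ and } k\ge1 .
\]
This is Theorem \ref{tBound}. The next two sections are about vanishing. In Section \ref{sSurfaces} we show that a smooth surface in $\PP^4$ of degree $d$ and sectional genus $\pi\ge Ck^2d^{3/2}$ is $k$-normal (Theorem \ref{tSurfaces}). In Section \ref{sThreefolds} we show that a smooth threefold in $\PP^5$ of degree $d\ge Ck^4$ is $k$-normal, so that for each $k$ there are only finitely many exceptional families (Theorem \ref{tThreefolds}). The closest earlier result is that of Ellia, Franco and Gruson \cite{EFG}, who bound the biliaison classes of threefolds on hypersurfaces of a fixed degree. The examples in Section \ref{sConstruction} show that the range in Theorem \ref{tBound} cannot be enlarged, and that its exponent is sharp for $N=2\dim X\ge4$.

For surfaces we do not obtain the corresponding finiteness statement. The sectional genus of a smooth surface of large degree in $\PP^4$ is at least a constant times $d^{3/2}$, and it is for surfaces with a genus of this lowest order that we have the bound of Theorem \ref{tBound} but no vanishing. We have not tried to make the constants small.

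\section{Preliminaries} \label{sPrelim}

\begin{notation} We work over $\CC$, and varieties are irreducible.

\begin{tabular}{ll}
$X\subset\PP^N$ & a smooth variety of dimension $n\ge1$ and codimension $c\ge1$\\
$d$, $H$ & its degree and its hyperplane class\\
$\sN$ & its normal bundle\\
$A$ & the class $c_1(\sN)=K_X+(N+1)H$\\
$P$ & the ring $\CC[x_0,\dots,x_N]$\\
$R_k$ & the space $H^0(\sO_X(k))$
\end{tabular}

\smallskip
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on the dimension of the ambient projective space. Bundles and classes keep their names when they are pulled back to a birational model.
\end{notation}

The bundle $\sN(-1)$ is globally generated, and the self-intersection formula gives $c_c(\sN)=dH^c$.

On a normal projective surface with an ample class $H$ we use Mumford's intersection product of Weil divisors (cf.\ \cite{Sa}) and put
$\Delta(D)=(D\cdot H)^2/H^2-D^2$. The Hodge index theorem says that $\Delta(D)\ge0$ and that
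\begin{equation}\label{eHodge}
\Bigl|D\cdot E-\frac{(D\cdot H)(E\cdot H)}{H^2}\Bigr|\le\sqrt{\Delta(D)\Delta(E)}.
\end{equation}

\begin{rem}\label{rHyperplane}
If $n\geq 2$ and a hyperplane section of $X$ is $j$-normal for all $j\le k$, then $X$ is $k$-normal. This follows from the restriction sequence, since $H^1(\sI_X)=0$.
\end{rem}

Let $\sT$ be the kernel of the surjection $\sO_X(1)^{N+1}\to\sN$. Its local sections are the homogeneous vector fields tangent to the punctured affine cone over $X$. A section $u\in R_k$ with $k\ge1$ is a function on this cone, so we may define $\sN_u$ as the cokernel of
\[
\sT\to\sO_X(1)^{N+1}\oplus\sO_X(k),\qquad v\mapsto(v,v(u)).
\]
This is the normal bundle of the graph of $u$ in the weighted projective space $\PP(1^{N+1},k)$. It is globally generated and fits into an exact sequence
\begin{equation}\label{eExt}
0\to\sO_X(k)\to\sN_u\to\sN\to0 .
\end{equation}

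\begin{defn}
An {\sl equation of $u$} of degree $m$ is a polynomial $\Psi\in P[t]$ that is homogeneous of degree $m$ for $\deg t=k$ and satisfies $\Psi(x,u)=0$ on $X$. It is {\sl separable} if $\Psi_t(x,u)\ne0$, where $\Psi_t=\partial\Psi/\partial t$.
\end{defn}

The partial derivatives of an equation define a map $d\Psi\colon\sN_u\to\sO_X(m)$. Its restriction to $\sO_X(k)$ is multiplication by $\Psi_t(x,u)$.

The next lemma is the usual first order criterion for $k$-normality (cf.\ \cite{PLS}).

\begin{lem}\label{lSplit}
If $X$ is $(k-1)$-normal and \eqref{eExt} splits, then $u$ is the restriction of a form of degree $k$.
\end{lem}

\begin{proof}
A retraction $\sN_u\to\sO_X(k)$ is given by a row $(\varphi_0,\dots,\varphi_N,1)$ with $\varphi_i\in R_{k-1}$. It annihilates the image $(x_0,\dots,x_N,ku)$ of the Euler vector field. Hence $ku=-\sum\varphi_ix_i$.
\end{proof}

\section{Equations} \label{sEquations}

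In this section $Z\subset\PP^M$ is any variety of positive dimension, and $h_Z$ is its Hilbert function. We need the converse to B\'ezout's theorem of \cite{CP} and \cite[Theorem 1.3]{Wa} in a form in which the equations have independent differentials, and we include a proof.

\begin{lem}\label{lHilbert}
Let $w=\dim Z$. For all positive integers $t$ and $y$ we have
\[
h_Z(t)\le\deg Z\cdot\binom{t+w}{w}\qquad\text{and}\qquad h_Z(ty)\ge\frac{t^w}{(w+1)!}\,h_Z(y).
\]
\end{lem}

\begin{proof}
The first bound holds even for the sections of $\sO(t)$ on the normalization of $Z$, by induction on $w$ with general hyperplane sections.

For the second we embed $Z$ by the forms of degree $y$. It then spans a space of dimension $h-1$, where $h=h_Z(y)\ge w+1$. A general linear section of dimension $0$ spans a space of dimension $h-w-1$, so its Hilbert function is at least $h-w$ in positive degrees. The first difference of a Hilbert function is at least the Hilbert function of a general hyperplane section. Summing $w$ times we get $h_Z(ty)\ge(h-w)\binom{t+w-1}{w}$, and $h-w\ge h/(w+1)$.
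\end{proof}

Let $I_\delta$ be the space of forms of degree $\delta$ that vanish on $Z$. We write $\hgt(\delta)$ for the least codimension of a component of $V(I_\delta)$ that contains $Z$, and $\rk(\delta)$ for the rank of the differentials of the forms in $I_\delta$ at a general point of $Z$. Both functions are nondecreasing.

\begin{lem}\label{lRank}
For every $\delta\ge 1$ there is a $\delta'\lesssim\delta$ with $\rk(\delta')\ge\hgt(\delta)$.
\end{lem}

\begin{proof}
We may assume $\hgt(\delta)>0$. Let $\mathfrak a$ be the ideal sheaf generated by $I_\delta$, and let $\lambda\le M$ be its log canonical threshold at the generic point $\eta$ of $Z$. At $\eta$ the multiplier ideal $\sJ=\sJ(\mathfrak a^\lambda)$ is a proper radical ideal, and its height $j$ is at least $\hgt(\delta)$. By Nadel vanishing $\sJ(M\delta)$ is globally generated \cite[Proposition 9.4.26]{La}. Its sections lie in $I_{M\delta}$.

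If $\rk(M\delta)\ge j$ we are done. Otherwise the $j\times j$ minors of the Jacobian matrix of these sections vanish on $Z$. They do not all vanish on a component of $V(\sJ)$ of codimension $j$ that contains $Z$, because $V(\sJ)$ is generically reduced along such a component. Hence $\hgt(M^2\delta)>j$, and we start again with $M^2\delta$ in place of $\delta$. This can happen at most $M$ times.
\end{proof}

\begin{prop}\label{pBezout}
Let $b\ge1$ be the codimension of $Z$. There are forms $f_1,\dots,f_b$ that vanish on $Z$, have independent differentials at a general point of $Z$, and satisfy $\prod\deg f_i\lesssim\deg Z$.
\end{prop}

\begin{proof}
Let $\delta_i$ be the least degree with $\hgt(\delta_i)\ge i$. By Lemma \ref{lRank} we can choose the $f_i$ one after another with $\deg f_i\lesssim\delta_i$. It remains to show that $\prod\delta_i\lesssim\deg Z$.

Put $y_0=1$. If $\delta_i=1$ put $y_i=1$, and otherwise let $y_i$ be the largest multiple of $y_{i-1}$ that is smaller than $\delta_i$. Then $y_i\ge y_{i-1}$ and $y_i\ge\delta_i/2$. If $\delta_i>1$, then $V(I_{y_i})$ has a component $W\supset Z$ of dimension at least $M-i+1$, and $h_W=h_Z$ in degrees up to $y_i$. Lemma \ref{lHilbert} for $W$ gives
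\[
(y_i/y_{i-1})^{M-i+1}\,h_Z(y_{i-1})\lesssim h_Z(y_i),
\]
which is trivially true for $\delta_i=1$ as well. We multiply these inequalities and use Lemma \ref{lHilbert} for $Z$ to get
\[
y_1\cdots y_b\cdot y_b^{M-b}\lesssim h_Z(y_b)\lesssim\deg Z\cdot y_b^{M-b}.\qedhere
\]
\end{proof}

\section{Algebraic functions} \label{sAlgebraic}

From now on we assume $N\le2n$, that is $c\le n$.

\begin{lem}\label{lChern}
Let $\sN=\sQ_c\to\dots\to\sQ_1$ be surjections of vector bundles on a smooth birational model $\widetilde X\to X$, where $\sQ_j$ has rank $j$. Let $e_1\le\dots\le e_c$ be integers such that $e_jH-c_1(\sQ_j)$ is effective. Then $d\le2^ce_1\cdots e_c$.
\end{lem}

\begin{proof}
The classes $q_j=c_1(\sQ_j)$ are nef. With $q_0=0$ we have
\[
d^2=c_c(\sN)H^{n-c}=(q_1-q_0)\cdots(q_c-q_{c-1})H^{n-c}.
\]
The right hand side expands into $2^c$ products of nef classes with signs. In each product the $j$-th factor is $q_j$ or $q_{j-1}$, and replacing it by $e_jH$ does not decrease the product. So each product is at most $e_1\cdots e_c\,d$.
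\end{proof}

\begin{thm}\label{tAlgebraic}
There is an integer $B=B(N)$ with the following property. If $X\subset\PP^N$ is smooth with $N\le2n$ and $k\ge1$, then every $u\in R_k$ has a separable equation of degree at most $Bk$.
\end{thm}

\begin{proof}
If $g$ is a form of degree $k$ and $\Psi(x,t)$ is a separable equation of $u+g$, then $\Psi(x,t+g)$ is one of $u$. By Bertini's theorem we may therefore assume that $u$ has a smooth divisor of zeros. Then the cyclic cover
\[
Z=\{(x:z)\mid x\in X,\ z^k=u(x)\}\subset\PP^{N+1}
\]
is irreducible, of degree $kd$ and codimension $c+1$. Let $f_1,\dots,f_{c+1}$ be the forms given by Proposition \ref{pBezout}, and write $f_i=\sum_{j=0}^{k-1}z^j\Psi_{ij}(x,z^k)$. Since $Z$ is invariant when $z$ is multiplied by a $k$-th root of unity, every $\Psi_{ij}$ is an equation of $u$. Along $Z$ we have $df_i=\sum_jz^jd\Psi_{ij}$. Expanding $df_1\wedge\dots\wedge df_{c+1}$ we find equations $\Psi_1,\dots,\Psi_{c+1}$ of $u$ whose differentials form a basis of $\sN_u^*$ at the generic point of $X$, and whose degrees $m_1\le\dots\le m_{c+1}$ satisfy
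\begin{equation}\label{eUpper}
m_1\cdots m_{c+1}\lesssim kd .
\end{equation}
At least one of them is separable. Let $\Psi_p$ be the first one.

For $1\le j\le c$ put $j'=j$ if $j<p$ and $j'=j+1$ if $j\ge p$. At the generic point of $X$ the space
\[
\langle d\Psi_1,\dots,d\Psi_{j'}\rangle\cap\sN^*
\]
has dimension $j$. These spaces form a flag, so on a suitable model $\widetilde X$ they are dual to quotient bundles $\sQ_j$ of $\sN$ as in Lemma \ref{lChern}. Consider the map
\[
d\Psi_1\wedge\dots\wedge d\Psi_{j'}\colon\textstyle\bigwedge^{j'}\sN_u\to\sO_X(m_1+\dots+m_{j'}).
\]
For $j<p$ it induces a nonzero map on $\det\sQ_j$. For $j\ge p$ its restriction to the subbundle $\sO_X(k)\otimes\bigwedge^j\sN$ induces a nonzero map on $\sO_X(k)\otimes\det\sQ_j$. In both cases $(c+1)m_{j'}H-c_1(\sQ_j)$ is effective. Lemma \ref{lChern} now gives
\[
d\lesssim\prod_{i\ne p}m_i .
\]
Together with \eqref{eUpper} this shows $m_p\lesssim k$.
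\end{proof}

\section{Counting dimensions} \label{sCounting}

We show that all sections of $\sO_X(k)$ extend to the normalization of a single variety of small degree.

\begin{thm}\label{tBound}
Let $X\subset\PP^N$ be a smooth variety of dimension $n$ with $N\le2n$. Then
\[
h^1(\sI_X(k))\le h^0(\sO_X(k))\le B^{3N}k^N+N
\]
for all $k\ge1$, where $B=B(N)$ is the constant of Theorem \ref{tAlgebraic}.
\end{thm}

\begin{proof}
The first inequality is clear. For $\bu=(u_1,\dots,u_r)\in R_k^r$ let $X_\bu\subset\CC^{N+1}\times\CC^r$ be the closure of the graph of $\bu$ over the punctured cone of $X$. We give the new coordinates $t_1,\dots,t_r$ the weight $k$. Let $Z_\bu$ be the zero set of all weighted homogeneous polynomials of degree at most $Bk$ that vanish on $X_\bu$. Let $w(\bu)$ be the largest dimension of a component of $Z_\bu$ that contains $X_\bu$. By Theorem \ref{tAlgebraic}, on every such component the $t_i$ are algebraic over the field generated by the $x_j$. Hence $n+1\le w(\bu)\le N+1$.

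Fix a countable algebraically closed field $K_0\subset\CC$ over which $X$ is defined. We call a tuple {\sl generic} if its coordinates in a $K_0$-rational basis of $R_k$ are algebraically independent over $K_0$. Any two generic tuples of the same length are conjugate under $\Aut(\CC/K_0)$.

\smallskip
{\sl Step 1. Let $r\ge N$, let $\bv$ be a generic $(r+1)$-tuple, and let $W'$ be a component of $Z_\bv$ that contains $X_\bv$. Then the projection that forgets $t_{r+1}$ maps $W'$ finitely and birationally onto its image.}

The cone $W'\cap\{x=0\}\subset\CC^{r+1}$ has dimension at most $N\le r$. After a general linear change of the $t_i$ it meets the $t_{r+1}$-axis only in the origin, so the projection is finite. After a general change $t_1$ is also a primitive element of $\CC(W')$ over the field generated by the $x_j$, so the projection is birational. Since $Z_{g\bv}=gZ_\bv$ for $g\in GL_{r+1}$, the claim holds for $g\bv$ if $g$ is general. We can choose $g$ such that $g\bv$ is generic, and then the claim holds for all generic tuples.

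\smallskip
{\sl Step 2. There are a generic tuple $\bu$ of length $r\le2N$ and a component $W\supset X_\bu$ of $Z_\bu$ whose normalization $W^\nu$ satisfies $\dim R_k\le\dim\sO(W^\nu)_k$.}

Let $(u_1,\dots,u_{2N+1})$ be generic and put $w_r=w(u_1,\dots,u_r)$. The numbers $w_N,\dots,w_{2N+1}$ cannot be strictly decreasing, so $w_{r+1}\ge w_r$ for some $r$ with $N\le r\le2N$. Put $\bu=(u_1,\dots,u_r)$ and $\bv=(\bu,u_{r+1})$. Let $W'\supset X_\bv$ be a component of $Z_\bv$ of dimension $w_{r+1}$, and let $W$ be its projection. Then $X_\bu\subset W\subset Z_\bu$ and $\dim W\ge w_r$, so $W$ is a component of $Z_\bu$. By Step 1, $W^\nu$ is also the normalization of $W'$. Choose a subvariety $X^*\subset W^\nu$ that maps onto $X_\bv$. It is a component of the preimage of $X_\bu$.

Pulling back to $X^*$ embeds $R_k$ in $\CC(X^*)$. Let $E\subset R_k$ be the subspace of those sections that become restrictions of elements of $\sO(W^\nu)_k$. It contains $u_{r+1}$, which is the restriction of $t_{r+1}$. On the other hand $W$ and $X^*$, and hence $E$, are defined over the algebraic closure of $K_0(\bu)$. Over this field $u_{r+1}$ is a generic point of $R_k$. Therefore $E=R_k$.

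\smallskip
{\sl Step 3. The degree of $W$.}

Let $V=\Proj\sO(W)\subset\PP(1^{N+1},k^r)$ and $v=\dim V\le N$. The sheaf $L=\sO(k)$ is a very ample line bundle on this weighted projective space, and $\sO(W^\nu)_k\subset H^0(V^\nu,L)$. Cutting with $v$ general members of $|L|$ shows that $h^0(V^\nu,L)\le L^v\cdot V+v$.

The substitution $t_i=z_i^k$ defines a Galois cover $\varphi\colon\PP^{N+r}\to\PP(1^{N+1},k^r)$ of degree $k^r$ with $\varphi^*L=\sO(k)$. It is \'etale over the generic point of $V$. The preimage $\varphi^{-1}(V)$ is a union of $v$-dimensional components of a set defined by forms of degree at most $Bk$. By B\'ezout's theorem \cite[Example 12.3.1]{Fu} its degree is at most $(Bk)^{N+r-v}$. Hence
\[
L^v\cdot V=k^{v-r}\deg\varphi^{-1}(V)\le B^{N+r-v}k^N\le B^{3N}k^N.\qedhere
\]
\end{proof}

\begin{cor}
There is a constant $C$ such that $h^1(\sI_S(k))\le Ck^4$ for every smooth surface $S\subset\PP^4$ and every $k\ge1$.
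\end{cor}

\section{Surfaces in $\PP^4$} \label{sSurfaces}

Throughout this section $S\subset\PP^4$ is a smooth surface of degree $d$ and sectional genus $\pi$, and $\Sigma=V(\Phi)$ is an irreducible hypersurface of degree $s$ that contains $S$ and is smooth at a general point of $S$. A hypersurface of least degree through $S$ has these properties. We write $F$ for the normalization of a general hyperplane section of $\Sigma$, and $C\subset F$ for the corresponding section of $S$.

We start with a standard genus bound.

\begin{lem}\label{lGenus}
Consider a complete intersection surface with canonical class $eH$ in $\PP^4$ or in $\PP(1^5,k)$. Let $T$ be a component of it, and let $D\subset T$ be an irreducible curve of geometric genus $p$ at whose general point the complete intersection is smooth. Then on the normalization of $T$
\[
2p-2-e\,(H\cdot D)\le D^2\le(H\cdot D)^2/H^2 .
\]
\end{lem}

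\begin{proof}
The second inequality is the Hodge index theorem. On the minimal resolution $\rho\colon T'\to T^\nu$ we have $K_{T'}\equiv eH-E$, where $\rho_*E$ is the conductor. The conductor is effective and lies over the singular locus of the complete intersection. Since $-E$ is $\rho$-nef, $E$ is effective by the negativity lemma \cite[Lemma 3.39]{KM}. It does not contain the strict transform $D'$ of $D$. So $2p-2\le D'^2+e\,(H\cdot D)$ by adjunction, and $D'^2\le D^2$.
\end{proof}

Let $\Lambda$ be a linear system of forms of degree $s$ that contains the {\sl Jacobian system}, by which we mean the span of the forms $x_i\,\partial\Phi/\partial x_j$. We choose a resolution $\widetilde\Sigma\to\Sigma$ that is an isomorphism over the smooth locus and on which the moving part $G$ of $\Lambda$ has no base points. Let $\widetilde S$ be a resolution of the strict transform of $S$. Notice that $G$ is big on $\widetilde\Sigma$ and on $\widetilde S$. The following is in essence the lemma of Ellingsrud and Peskine \cite{EP}.

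\begin{lem}\label{lEP}
On $\widetilde S$ we have $A\cdot G\ge d^2$. Furthermore
\[
d^2/s\le A\cdot H\le d^2/s+sd\qquad\text{and}\qquad\Delta(C)\le sd .
\]
\end{lem}

\begin{proof}
After further blowups the image of $d\Phi\colon\sN\to\sO(s)$ is a line bundle $G_0$, the moving part of the Jacobian system. Then $d^2=c_2(\sN)=G_0(A-G_0)\le A\cdot G_0$. The differences $G-G_0$ and $sH-G$ are effective and $A$ is nef, so $d^2\le A\cdot G\le sA\cdot H$. Since $2\pi-2=A\cdot H-4d$, Lemma \ref{lGenus} gives $A\cdot H-sd\le C^2\le d^2/s$ on $F$. The remaining claims follow.
\end{proof}

We now apply the genus bound to a general member of $\Lambda$. We define $0<\theta\le1$ by $G\cdot H^2=\theta^2s^2$ on $\widetilde\Sigma$, and we also write $G$ for the moving part of $\Lambda$ on $F$.

\begin{lem}\label{lPolar}
If $d\ge2s^2$, then
\[
\theta s(d-2s^2)\le\theta^2sd+\sqrt{sd\,\Delta(G)}\qquad\text{and}\qquad\theta\ge\frac{d-2s^2}{d+s\sqrt d}\,.
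\]
\end{lem}

\begin{proof}
A general member of the moving part of $\Lambda$ on $\widetilde\Sigma$ is smooth and irreducible. Its image $T\subset\PP^4$ has degree $\theta^2s^2$ and is a component of a complete intersection of type $(s,s)$. On $\widetilde S$ the same member cuts a smooth irreducible curve $D$ of degree $\gamma=G\cdot H\le sd$ and of some genus $p$. The complete intersection is smooth at the general point of $D$. By Lemma \ref{lEP} and Lemma \ref{lGenus}
\[
d^2-5\gamma\le K_S\cdot G\le2p-2\le\frac{\gamma^2}{\theta^2s^2}+(2s-5)\gamma .
\]
Hence $\gamma^2\ge\theta^2s^2(d^2-2s^2d)$, and so $\gamma\ge\theta s(d-2s^2)$.

On a general hyperplane section of $\widetilde\Sigma$, the number $\gamma$ is the product of the strict transforms of $C$ and of a general member of $G$. So $\gamma\le C\cdot G$ on $F$, and the first inequality follows from \eqref{eHodge} and Lemma \ref{lEP}. Finally $G^2\ge0$ on $F$ means $\Delta(G)\le\theta^4s^3$, which gives the second inequality.
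\end{proof}

\begin{prop}\label{pNormal}
If $d\ge50s^4$, then $\Sigma$ is normal and $S$ is $k$-normal for all $k\le d/(2s)$.
\end{prop}

\begin{proof}
Assume that $\Sigma$ is singular along an irreducible surface $Z$ of degree $z$. We take for $\Lambda$ the system of all forms of degree $s$ that vanish on $Z$. Let $W\equiv sH-G$ be its fixed part on $F$. It has degree
\[
w=s^2(1-\theta^2)\ge z\ge 1 .
\]
We claim that $\Delta(G)\le2sw^2$. For $z>s$ this follows from $\Delta(G)\le s^3$. So let $z\le s$. The cones of degree $z$ over $Z$ cut out $Z$ as a set and generate its ideal at its smooth points. Therefore $W$ is also the fixed part of the system of forms of degree $z$ through $Z$. Hence $(zH-W)^2\ge0$, which gives $-W^2\le sz^2$. So $\Delta(G)=w^2/s-W^2\le2sw^2$.

By Lemma \ref{lPolar} we have $\theta\ge\frac12$ and
\[
\theta(1-\theta)sd\le2s^3+sw\sqrt{2d}.
\]
Since $1-\theta\ge w/(2s^2)$, this implies $d\le8s^4+4s^2\sqrt{2d}$, which is false for $d\ge50s^4$. So the hypersurface $\Sigma$ is regular in codimension one, hence normal.

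Now $F$ is a normal surface of degree $s$ in $\PP^3$. If $D\subset F$ is an irreducible curve of degree $e$, then $D^2\ge-2-(s-4)e\ge-se$ by Lemma \ref{lGenus}, so $\Delta(D)\le2se^2$. By \eqref{eHodge} and Lemma \ref{lEP}
\[
C\cdot D\ge e\Bigl(\frac ds-s\sqrt{2d}\Bigr)\ge\frac{4d}{5s}\,e .
\]
Thus $C-kH$ is nef and big for $k\le d/(2s)$, and $H^1(\sO_F(kH-C))=0$ by the vanishing theorem for normal surfaces \cite{Sa}. This means that $C\subset\PP^3$ is $k$-normal, and we conclude by Remark \ref{rHyperplane}.
\end{proof}

For larger $s$ we use the equation given by Theorem \ref{tAlgebraic}.

\begin{thm}\label{tSurfaces}
Let $S\subset\PP^4$ be a smooth surface that is not $k$-normal, and let $s$ be the least degree of a hypersurface that contains it. Then
\[
d\lesssim k^4s^2\qquad\text{and}\qquad\pi\lesssim k^2d^{3/2}.
\]
\end{thm}

\begin{proof}
Proposition \ref{pBezout} gives $s^2\lesssim d$, so $\pi\lesssim d^2/s$ by Lemma \ref{lEP}. Hence the second inequality follows from the first. Let $K$ be a large constant. If $s\le Kk^2$, the first inequality follows from Proposition \ref{pNormal}. So it is enough to rule out
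\begin{equation}\label{eAssume}
s\ge Kk^2\qquad\text{and}\qquad d\ge K^2k^2s^2 .
\end{equation}
We put $\varepsilon=1/(Kk)$ and take for $\Lambda$ the Jacobian system. The constants implied by $O(\varepsilon)$ below do not depend on $K$. By Lemma \ref{lPolar} we have $\theta\ge1-O(\varepsilon)$.

Let $u\in R_k$ be a section that is not a polynomial, and let $\Psi$ be a separable equation of $u$ of degree $m\le Bk$. Passing to a factor we may assume that $\Psi$ is irreducible. Since $u$ is not a polynomial, $m\ge k+1$. The complete intersection $V(\Phi,\Psi)\subset\PP(1^5,k)$ is smooth at a general point of the graph of $u$, and it is \'etale over $\Sigma$ there. Let $\Sigma'$ be its component through the graph, and let $\sigma=H^3\cdot\Sigma'$. By Bertini's theorem, cutting $\Sigma'$ or $V(\Psi)$ with one or two general linear forms in the $x_i$ gives irreducible and generically reduced schemes.

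One cut of $\Sigma'$ is a surface of degree $\sigma$ that contains $C$. Lemma \ref{lEP} and Lemma \ref{lGenus} give
\[
d^2/s\le A\cdot H\le d^2/\sigma+(s+m)d ,
\]
so $\sigma/s\le1+O(\varepsilon)$ by \eqref{eAssume}. Two cuts of $\Sigma'$ give a curve of degree $\sigma$. It lies on the corresponding section of $V(\Psi)$, a surface with $H^2=m/k$, and it dominates a general plane section $\Gamma$ of $\Sigma$. By Lemma \ref{lGenus} the geometric genus $p$ of $\Gamma$ therefore satisfies
\[
2p-2\le\frac{k}{k+1}\,\sigma^2+m\sigma .
\]
Now $G-H$ is the class that defines the Gauss map of $\Sigma$. By a dimension count a general plane lies in no limit of tangent hyperplanes of $\Sigma$ at one of its points. So $(G-H)\cdot H^2$ is the class of the plane curve $\Gamma$, which is at most $2p-2+2s$. Hence $\theta^2s^2\le2p-2+3s$, and we arrive at
\[
1-O(\varepsilon)\le\theta^2\le1-\frac1{k+1}+O(\varepsilon).
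\]
This is impossible for large $K$.
\end{proof}

\begin{rem}
For every smooth surface in $\PP^4$ we have $2\pi-2\ge d^2/s-4d$ and $s^2\lesssim d$. So for large $d$ the genus is at least a constant times $d^{3/2}$.
\end{rem}

\section{Threefolds in $\PP^5$} \label{sThreefolds}

On a threefold the relation $c_2(\sN)=dH^2$ can be tested against divisors. We test it against the ramification divisor of a separable equation.

\begin{thm}\label{tThreefolds}
There is an absolute constant $C$ such that every smooth threefold of degree $d\ge Ck^4$ in $\PP^5$ is $k$-normal. In particular, for each $k$ only finitely many components of the Hilbert scheme of $\PP^5$ contain smooth threefolds that are not $k$-normal.
\end{thm}

\begin{proof}
Let $k\ge1$ be the least integer for which the threefold $X$ is not $k$-normal. We have to show that $d\lesssim k^4$. The last claim then follows, since smooth varieties of bounded degree form a bounded family.

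Let $s$ be the least degree of a hypersurface through $X$, and put $a_i=A^iH^{3-i}$. The results of Section \ref{sSurfaces} apply to a general hyperplane section $S$ of $X$ and the section of this hypersurface. Since $s^2\lesssim d$ by Proposition \ref{pBezout}, Lemma \ref{lEP} gives $a_1\le d^2/s+sd\lesssim d^2/s$. As in the proof of that lemma we have $dH^2=G_0(A-G_0)$ on a model of $X$, with $G_0$ nef and $sH-G_0$ effective. Multiplying by $A$ we get $da_1\le sa_2$. So on $S$
\begin{equation}\label{eDefect}
\Delta(A)=\frac{a_1^2}d-a_2\le a_1\Bigl(\frac{a_1}d-\frac ds\Bigr)\le sa_1\lesssim d^2 .
\end{equation}

Let $u\in R_k$ be a section that is not a polynomial, and let $\Psi$ be a separable equation of $u$ of degree $m\le Bk$. On a suitable smooth model $\widetilde X\to X$ the image of $d\Psi\colon\sN_u\to\sO(m)$ is a line bundle $L$. It is globally generated, and $mH-L$ is effective. The nonzero map $\sO(k)\to L$ vanishes on an effective divisor $Y\sim L-kH$. Let $Y_0$ be its direct image on $X$, and put
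\[
y=H^2\cdot Y,\qquad\beta=A\cdot H\cdot Y .
\]
If $Y_0=0$, then $d\Psi/\Psi_t(x,u)$ is regular outside codimension two, hence everywhere, and splits \eqref{eExt}. This contradicts Lemma \ref{lSplit}. So $0<y\le md$.

Since $L$ is a quotient of $\sN_u$, we have
\[
0=c_3(\sN_u\otimes L^{-1})=(kH-L)(dH^2-A\cdot L+L^2).
\]
Hence $dy=A\cdot L\cdot Y-L^2\cdot Y\le A\cdot L\cdot Y$. Put $\alpha=A\cdot H\cdot L=ka_1+\beta$. Then $\alpha\le ma_1$, and the Hodge inequality for the nef classes $A$, $H$ and $L$ reads $A\cdot L^2\le\alpha^2/a_1$. Therefore
\begin{equation}\label{eKey}
dy\le A\cdot L^2-k\alpha\le\frac{\alpha\beta}{a_1}\le m\beta .
\end{equation}

We bound $\beta$ in two ways, using the curve $D=Y_0|_S$. It has degree $y$, and $A\cdot D=\beta$. The system $|kH+D|$ on $S$ has no fixed curves, because $L$ is globally generated. So $D^2\ge-ky$.

First, a curve of degree $y$ has arithmetic genus at most $\binom{y-1}2$ \cite{Ha1}. With $K_S=A-5H$ the adjunction formula gives $\beta\le y^2+(k+2)y$, and \eqref{eKey} becomes
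\begin{equation}\label{eLower}
d\le m(y+k+2).
\end{equation}
Secondly $\Delta(D)\le(m+k)y$, so \eqref{eHodge} and \eqref{eDefect} give $\beta\lesssim dy/s+d\sqrt{ky}$. Now \eqref{eKey} becomes
\[
y\lesssim\frac{ky}s+\sqrt{k^3y}.
\]
Hence $y\lesssim k^3$ or $s\lesssim k$. In the first case $d\lesssim k^4$ by \eqref{eLower}. In the second case we use Proposition \ref{pNormal} and Remark \ref{rHyperplane}. They show that $d<50s^4$ or $d<2sk$, and again $d\lesssim k^4$.
\end{proof}

\begin{rem}
By Remark \ref{rHyperplane} the same constant works for all smooth subvarieties of codimension two in $\PP^N$ with $N\ge5$.
\end{rem}

\section{Construction} \label{sConstruction}

Every smooth projective $n$-fold has embeddings in $\PP^{2n+1}$ with arbitrarily large $h^1(\sI_X(1))$, obtained by general projection. So the hypothesis $N\le2n$ in Theorem \ref{tBound} cannot be weakened. To test the exponents we use a familiar construction.

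\begin{construction}\label{cPullback}
Let $X_0\subset\PP^N$ be a smooth variety of positive dimension.
\begin{enumerate}
\item Choose $q\ge1$ and general linear combinations $f_0,\dots,f_N$ of $x_0^q,\dots,x_N^q$.
\item Let $X$ be the preimage of $X_0$ under $(f_0:\dots:f_N)\colon\PP^N\to\PP^N$.
\end{enumerate}
\end{construction}

By Kleiman's transversality theorem $X$ is smooth. Since $P$ is free over $\CC[f_0,\dots,f_N]$, we have
\begin{equation}\label{ePullback}
H^1(\sI_X(k))\cong\bigoplus_jH^1(\sI_{X_0}(j))\otimes\bigl(P/(f_0,\dots,f_N)\bigr)_{k-qj}.
\end{equation}
For $k=0$ this shows that $X$ is connected.

\begin{prop}
Let $n\ge2$ and $N=2n$. For every $k\ge1$ there is a smooth $n$-fold $X\subset\PP^N$ with $h^1(\sI_X(k))\ge(k/2)^N/N!$.
\end{prop}

\begin{proof}
The second Veronese embedding of $\PP^n$ has a secant variety of dimension $2n$. Let $X_0$ be a general projection of it to $\PP^{2n}$. Then $X_0$ is smooth and not $1$-normal. We apply Construction \ref{cPullback} with $q=\lfloor k/2\rfloor+1$. Since $k-q<q$, the summand $j=1$ of \eqref{ePullback} has dimension at least $\binom{k-q+N}N\ge(k/2)^N/N!$.
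\end{proof}

\begin{rem}
Starting from the Palatini scroll, Construction \ref{cPullback} gives smooth threefolds of degree $7q^2$ in $\PP^5$ that are not $2q$-normal. So the best exponent in Theorem \ref{tThreefolds} lies between $2$ and $4$. We do not know its value. Nor do we know whether, for a given $k\ge2$, there are smooth surfaces of arbitrarily large degree in $\PP^4$ that are not $k$-normal.
\end{rem}

\begin{thebibliography}{DMS}

\bibitem[BR]{BR} H.-C.~Graf v.\,Bothmer and K.~Ranestad, \emph{Classification of rational surfaces of degree 11 and sectional genus 11 in $\PP^4$}, Math. Scand. \textbf{104} (2009), 60--94.

\bibitem[Br]{Br} C.~Brandigi, \emph{On quadratic and higher normality of small codimension projective varieties}, arXiv:math/0002140.

\bibitem[CP]{CP} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

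\bibitem[DMS]{DMS} P.~De~Poi, E.~Mezzetti and J.~C.~Sierra, \emph{On the quadratic normality and the triple curve of three dimensional subvarieties of $\PP^5$}, arXiv:0811.1515.

\bibitem[Ein]{Ein} L.~Ein, \emph{Vanishing theorems for varieties of low codimension}, in: Algebraic Geometry (Sundance 1986), Lecture Notes in Math. 1311, Springer, 1988, 71--75.

\bibitem[EFG]{EFG} Ph.~Ellia, D.~Franco and L.~Gruson, \emph{Smooth divisors of projective hypersurfaces}, arXiv:math/0507409.

\bibitem[EP]{EP} G.~Ellingsrud and C.~Peskine, \emph{Sur les surfaces lisses de $\PP^4$}, Invent. Math. \textbf{95} (1989), 1--11.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[Ha1]{Ha1} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem[Ha2]{Ha2} R.~Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

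\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[PLS]{PLS} Th.~Peternell, J.~Le~Potier and M.~Schneider, \emph{Vanishing theorems, linear and quadratic normality}, Invent. Math. \textbf{87} (1987), 573--586.

\bibitem[Sa]{Sa} F.~Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\bibitem[Se]{Se} F.~Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901), 33--51.

\bibitem[Wa]{Wa} M.~N.~Walsh, \emph{The polynomial method over varieties}, Invent. Math. \textbf{222} (2020), 469--512; arXiv:1811.07865.

\bibitem[Za]{Za} F.~L.~Zak, \emph{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monographs 127, Amer. Math. Soc., 1993.

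\end{thebibliography}

\end{document}
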